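\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NC}{\operatorname{N}_1}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}

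\title{Fano manifolds having $(n-1,0)$-type or $(n,1)$-type extremal rays:
the complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine all Fano manifolds of dimension at least three with an extremal
contraction sending a divisor to a point, with no lower bound on the Picard
number beyond the obvious one and no assumption on the divisor. They are
obtained from Fano manifolds of Picard number one by four explicit
constructions. The same list contains every Fano manifold of Picard number at
least two which has a prime divisor of Picard number one.
\end{abstract}

\section{Introduction}

Consider a Fano manifold $X$ of dimension $n\geq 3$ with an extremal ray of
type $(n-1,0)$, that is, a ray whose contraction is birational and sends a
divisor $E$ to a point. Such $X$ were classified by Bonavero, Campana and
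Wi\'sniewski \cite{bcw} when the contraction is the blowing up of a smooth
point, by Tsukioka \cite{tsukioka} when $E\simeq\pr^{n-1}$, and by Liu
\cite{liu} when $E$ is a rational homogeneous space of Picard number one.

For arbitrary $E$, the Picard number $\rho_X$ is two or three
\cite{tsukioka,casagrande}. Fujita \cite{fujita} settled the case $\rho_X=3$.
Casagrande and Druel \cite{cd} obtained the same list for $\rho_X=3$ assuming
only that $\dim\NC(D,X)=1$ for some prime divisor $D$; see \cite{montero} for
singular varieties and \cite{secci} for fourfolds. For $\rho_X=2$, the paper
\cite{cd} restricts the types of the two extremal contractions, but does not
classify the manifolds.

We remove the assumption $\rho_X\geq 3$ from both classifications. If $Z$ is a
Fano manifold of Picard number one and $s\geq 0$, we put
$P_s:=\pr_Z(\sO_Z\oplus\sO_Z(s))$. We write $\eta$ for its tautological class
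and $H$ for the pull-back of the ample generator $\sO_Z(1)$.

\begin{thm}[Main Theorem]\label{mainthm}
The three conditions below on a smooth projective variety $X$ of dimension
$n\geq 3$ are equivalent.
\begin{enumerate}
\item[\rm(1)]
$X$ is a Fano manifold with an extremal ray of type $(n-1,0)$ or $(n,1)$.
\item[\rm(2)]
$X$ is a Fano manifold with $\rho_X\geq 2$, and $\dim\NC(D,X)=1$ for some prime
divisor $D\subset X$.
\item[\rm(3)]
$X$ is one of the following. Here $Z$ and $Y$ stand for Fano manifolds of
Picard number one and index $r$, of dimension $n-1$ and $n$ respectively.
\begin{enumerate}
\item[\rm(a)]
$X\simeq P_s$, where $0\leq s<r$.
\item[\rm(b)]
$X$ is the double cover of $P_s$ branched along a smooth member of
$|2\eta+2tH|$, where $s\geq 0$, $t\geq 1$ and $s+t<r$.
\item[\rm(c)]
$X\simeq\Bl_WY$, where $W$ is a smooth complete intersection of a member of
$|\sO_Y(a)|$ and a member of $|\sO_Y(a+s)|$, with $s\geq 0$, $a\geq 1$ and
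$a+s<r$.
\item[\rm(d)]
$X\simeq\Bl_WP_s$, where $W$ is a smooth member of $|\sO_Z(d)|$ on a section of
$P_s\to Z$ with normal bundle $\sO_Z(s)$, with $0<s<r$ and $0<d<r+s$.
\end{enumerate}
\end{enumerate}
We have $\rho_X=2$ in {\rm(a)}, {\rm(b)}, {\rm(c)} and $\rho_X=3$ in {\rm(d)}.
In every case, $X$ has a ray of type $(n-1,0)$ if and only if $s>0$, and a ray
of type $(n,1)$ if and only if $s=0$.
\end{thm}

Case (d) is the list of \cite{fujita,cd}, and we quote their results for it.
The new part is the case $\rho_X=2$. In the terminology of \cite{cas26}, it is
the classification of Fano manifolds of Picard number two and Lefschetz defect
one. It shows in particular that the small contraction left as a possibility in
\cite[Proposition 3.3 (iii)]{cd} never occurs.

When $\rho_X=2$, the second contraction of $X$ is known to be a conic bundle or
a smooth blowing up. The problem is to control the degree of $E$ on its fibers,
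although $E$ may be singular, and a priori even non-normal. For a blowing up,
we show that a tangency of $E$ with the exceptional divisor would reproduce
itself under infinitely many blowings up. For a conic bundle, we use the
Bogomolov inequality to find the double cover in (b).

In low dimensions the manifolds $Z$ and $Y$ that we need are classified, so the
list becomes completely explicit. By a \emph{family} we mean a choice of one of
the cases (a)--(d), of the integers in it, and of the family of $Z$ or $Y$. In
(d) we normalize $d\leq 2s$, as explained in Section \ref{proofsec}.

\begin{corollary}\label{count}
There are exactly $56$ families of Fano fourfolds with a ray of type $(3,0)$,
exactly $53$ families of Fano fourfolds with a ray of type $(4,1)$, and exactly
$160$ families of Fano fivefolds with a ray of type $(4,0)$.
\end{corollary}

Among the $56$ families, the $28$ with $\rho_X=3$ are those of \cite{secci}.

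\medskip

\noindent\textbf{Notation and terminology.}
The ground field is $\C$, and curves are irreducible and reduced. An extremal
ray $R\subset\NE(X)$ has a contraction $\cont_R$ with exceptional locus
$\Exc(R)$. The \emph{type} of $R$ is the pair
$(\dim\Exc(R),\dim\cont_R(\Exc(R)))$. The classes of the curves in a closed
subset $D\subset X$ span the subspace $\NC(D,X)\subset\NC(X)$.

A \emph{$\pr^1$-bundle} is a smooth projective morphism with fibers $\pr^1$,
and $\pr_Z(\sE)$ parametrizes rank one quotients of $\sE$. On a Fano manifold
$Z$ with $\rho_Z=1$, the class of $\sO_Z(1)$ and all its pull-backs are written
$H$. The \emph{index} $r$ is given by $-K_Z\sim rH$. A torsion free sheaf on
$Z$ has \emph{degree} $j$ if its first Chern class is $jH$, and its
\emph{slope} is its degree divided by its rank.

\section{Preliminaries}

We use the following standard facts.

\begin{enumerate}
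\item[(F1)]
A Fano manifold $X$ is rationally connected and simply connected, and
$\Pic(X)=H^2(X,\Z)$ is torsion free. Nef divisors on $X$ are semiample. A line
bundle of degree zero on an extremal ray $R$ is a pull-back by $\cont_R$
(see \cite{IP} and \cite[Theorems 3.3 and 3.7]{KoMo}). If $\rho_X=1$ and
$\dim X\geq 2$, then $H^1(X,\sO_X(j))=0$ for all $j$ by Kodaira vanishing.
\item[(F2)]
If all fibers of an extremal contraction of a Fano manifold have dimension at
most one, then the target is smooth, and the contraction is a conic bundle or
the blowing up of a smooth subvariety of codimension two
(\cite{ando}, \cite[Theorem 1.2]{wisn}).
\item[(F3)]
If $A$ is an effective ample divisor, possibly singular, on a smooth projective
variety $Y$ of dimension at least three, then
$H^2(Y,\Lambda)\to H^2(A,\Lambda)$ is injective for every field $\Lambda$.
Indeed, $H^2_c(Y\setminus A,\Lambda)=0$ since $Y\setminus A$ is smooth and
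affine.
\item[(F4)]
(Bogomolov inequality, \cite[Theorem 7.3.1]{HL}.) On a smooth projective
variety of dimension $N\geq 2$ with an ample class $H$, a slope semistable
torsion free sheaf of rank $e$ satisfies
$(2ec_2-(e-1)c_1^2)\cdot H^{N-2}\geq 0$.
\end{enumerate}

The first lemma is a variant of \cite[Claim 2.3]{fujita} and
\cite[Lemma 3.9]{cd}; see also \cite[\S 2.2]{cas26}.

\begin{lemma}\label{multi}
Let $p\colon F\to W$ be a $\pr^1$-bundle over a smooth projective variety of
positive dimension. Let $G\neq 0$ be an effective divisor on $F$, finite over
$W$, such that $(G\cdot C)\leq 0$ for every curve $C\subset\Supp G$. Then
$G_{\red}\to W$ is \'etale. If $(G\cdot C)<0$ for some such $C$, then
$G_{\red}$ is a section of $p$.
\end{lemma}

\begin{proof}
Let $T$ be the normalization of a curve in $W$, and consider the ruled surface
$S:=F\times_WT$ with fiber $f$. The class $\zeta:=-\frac12K_{S/T}$ satisfies
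$\zeta^2=0$ and $(\zeta\cdot f)=1$. Let $\Gamma_1,\dots,\Gamma_l$ be the
components of the pull-back $G_S$ of $G$, and write
$\Gamma_i\equiv k_i(\zeta+c_if)$, where $k_i\geq 1$ is the degree over $T$.

From $(G_S\cdot\Gamma_i)\leq 0$ we get $\Gamma_i^2\leq 0$, so $c_i\leq 0$. For
$i\neq j$ we have $0\leq(\Gamma_i\cdot\Gamma_j)=k_ik_j(c_i+c_j)$. Thus the
$\Gamma_i$ are disjoint, and all $c_i$ vanish if $l\geq 2$. By adjunction,
\[
2p_a(\Gamma_i)-2-k_i(2g(T)-2)=2k_i(k_i-1)c_i\leq 0.
\]
By the Hurwitz formula, equality holds and $\Gamma_i$ is smooth and \'etale
over $T$.

Hence the number of points of $\Supp G$ over $w\in W$ is constant along every
curve, and so it is constant on $W$. The Cartier divisor $G_{\red}$ contains no
fiber, so it is flat over $W$. Its general fiber is reduced, and therefore all
its fibers are reduced. This proves the first assertion.

If $(G\cdot C)<0$, let $T$ be the normalization of $p(C)$. Then some $c_i$ is
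nonzero, which forces $l=1$ and $k_1=1$.
\end{proof}

The next lemma is the key to the case of a blowing up. For smooth $E$, it
amounts to the comparison of normal bundles made in \cite[Lemma 3.1]{liu},
following \cite{bcw,tsukioka}. We need it without any condition on the
singularities of $E$.

\begin{lemma}\label{tangent}
Let $X$ be a smooth projective variety of dimension at least three, $F$ a
smooth prime divisor on $X$, and $\Sigma$ a smooth prime divisor on $F$. Let
$E\neq F$ be a prime divisor on $X$ with $E|_F=m\Sigma$ in a neighborhood of
$\Sigma$, where $m\geq 1$. Suppose that
\[
(E\cdot C)\leq 0<(F\cdot C)\quad\text{for every curve }C\subset\Sigma.
\]
Then $m=1$.
\end{lemma}

\begin{proof}
Put $\sA:=\sN_{\Sigma/F}$ and $\sB:=\sO_\Sigma(F)$. Since
$\sA^m\simeq\sO_\Sigma(E)$, the degree of $\sA$ is nonpositive on every curve.
There is an exact sequence
\[
0\to\sB^{-1}\to\sN^*_{\Sigma/X}\to\sA^{-1}\to 0.
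\]
Let $k$ be the multiplicity of $E$ along $\Sigma$, so that $1\leq k\leq m$. The
leading form of the equation of $E$ is a nonzero section $\theta$ of
$\Sym^k\sN^*_{\Sigma/X}\otimes\sA^m$. Restriction to $F$ gives a surjection
\[
\Sym^k\sN^*_{\Sigma/X}\otimes\sA^m\to\sA^{m-k},
\]
whose kernel has a filtration with quotients $\sB^{-i}\otimes\sA^{m-k+i}$,
$1\leq i\leq k$. These have negative degree on every curve of $\Sigma$, so they
have no nonzero sections. Hence the image of $\theta$ in $H^0(\sA^{m-k})$ is
nonzero. This image is the term of order $k$ of the equation of $E|_F=m\Sigma$.
Therefore $k=m$, and the image of $\theta$ vanishes nowhere.

Let $\nu\colon X_1\to X$ be the blowing up of $\Sigma$, with exceptional
divisor $F_1$. The strict transforms of $E$ and $F$ are $E_1=\nu^*E-mF_1$ and
$F'=\nu^*F-F_1$. The divisor $G:=E_1|_{F_1}$ is defined by $\theta$, so it is
disjoint from the section $F'\cap F_1$ of $F_1\to\Sigma$. In particular $G$ is
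finite over $\Sigma$, of degree $m$. For a curve $C\subset\Supp G$ we have
$(F'\cdot C)=0$, and thus
\[
(F_1\cdot C)=(F\cdot\nu_*C)>0,\qquad
(E_1\cdot C)=(E\cdot\nu_*C)-m(F_1\cdot C)<0.
\]
By Lemma \ref{multi}, $G=m\Sigma_1$ for a section $\Sigma_1$. So
$(X_1,F_1,\Sigma_1,E_1)$ again satisfies the hypotheses of the lemma, with the
same $m$.

Repeating this, we obtain an infinite sequence of blowings up with centers
$\Sigma_j$ mapping isomorphically to $\Sigma$, such that the strict transform
of $E$ has multiplicity $m$ along every $\Sigma_j$. Localize at the generic
point of $\Sigma$. Then $E$ becomes a reduced curve germ on an excellent
regular surface, and we are blowing up closed points of its successive strict
transforms. After finitely many steps the strict transform is regular at the
point in question. Hence $m=1$.
\end{proof}

The following is essentially \cite[Proposition 2.2]{fujita}.

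\begin{proposition}\label{p1}
Let $p\colon P\to Z$ be a $\pr^1$-bundle over a Fano manifold with $\rho_Z=1$
and $\dim Z\geq 2$. Let $E_0\subset P$ be a prime divisor, finite over $Z$,
with $(E_0\cdot C)\leq 0$ for every curve $C\subset E_0$. Then $P\simeq P_s$
over $Z$ for some $s\geq 0$, and $E_0$ is a section with $E_0\sim\eta-sH$ and
$\eta|_{E_0}\sim 0$.
\end{proposition}

\begin{proof}
Since $Z$ is simply connected, $E_0$ is a section by Lemma \ref{multi}. Its
normal bundle is $\sO_Z(-s)$ with $s\geq 0$. The sequence
\[
0\to\sO_Z\to p_*\sO_P(E_0)\to\sO_Z(-s)\to 0
\]
splits by (F1). Twisting by $\sO_Z(s)$ gives the assertion.
\end{proof}

We close this section by checking that the constructions (a), (b), (c) have the
stated properties.

\begin{lemma}\label{conv}
If $X$ is as in {\rm(a)}, {\rm(b)} or {\rm(c)} of Theorem \ref{mainthm}, then
$X$ is a Fano manifold with $\rho_X=2$. One of its rays is of type $(n,n-1)$ or
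$(n-1,n-2)$. The other is of type $(n-1,0)$ if $s>0$, and of type $(n,1)$ if
$s=0$.
\end{lemma}

\begin{proof}
In each case we check that $\rho_X=2$, and we find a nef class $L$ and an
effective divisor $E\neq 0$ with $E\sim L-sH$ and $L|_E\sim 0$.

In (a), take $L=\eta$, and let $E$ be the section given by the quotient
$\sO_Z$. Here $-K_X\sim 2L+(r-s)H$.

In (b), pull back these $L$ and $E$ from $P_s$. Then
$-K_X\sim L+(r-s-t)H$. The ramification divisor is ample because $t\geq 1$, and
the covering involution fixes it pointwise. By (F3) the involution acts
trivially on $H^2(X,\Q)$, so $\rho_X=\rho_{P_s}=2$.

In (c), the complete intersection $W=A\cap A'$ is connected since $n\geq 3$, so
$\rho_X=2$. Let $\sigma$ be the blowing up and $F$ its exceptional divisor. The
effective divisors $E:=\sigma^*A-F$ and $L:=\sigma^*A'-F\sim E+sH$ are
disjoint. No curve lies in both, so $L$ is nef. Here
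$-K_X\sim L+(r-a-s)H$.

In all cases the nef cone is spanned by $L$ and $H$, so $X$ is Fano. The ray
orthogonal to $H$ is contracted by the morphism to $Z$ or $Y$. The ray $R$
orthogonal to $L$ contains the classes of all curves in $E$. If $s>0$, then
$(E\cdot R)<0$, so $R$ is of type $(n-1,0)$. If $s=0$, then $L^2\equiv 0$, so
$R$ is of type $(n,1)$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{proofsec}

Lemma \ref{conv} and \cite[Theorem 1.1]{fujita} give (3)$\Rightarrow$(1) and
the last assertions of the theorem; note that a ray of type $(n,1)$ forces
$\rho_X=2$. The implication (1)$\Rightarrow$(2) is clear.

Assume (2). By \cite[Lemma 3.1, Remark 3.6 and Theorem 3.8]{cd} we have
$\rho_X\leq 3$, and if $\rho_X=3$ then $X$ is as in (d), except that $s=0$ is
also allowed. For $d\geq s$ the pairs $(s,d)$ and $(d-s,d)$ give isomorphic
manifolds \cite[Remark 3.7]{cd}. So we can arrange $d\leq 2s$, and in
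particular $s>0$.

From now on, $X$ satisfies (2) and $\rho_X=2$. The first step produces the ray
in (1). Its main argument is of Grothendieck--Lefschetz type; compare
\cite{RS}.

\begin{proposition}\label{step1}
$X$ has an extremal ray of type $(n-1,0)$ or $(n,1)$.
\end{proposition}

\begin{proof}
Fix an ample divisor $A$. Since $\dim\NC(D,X)=1$, there is $c\in\Q$ with
$D|_D\equiv cA|_D$. If $c<0$, take a ray $R$ with $(D\cdot R)<0$. Its curves
lie in $D$, so all curves of $D$ have class in $R$. Thus $R$ is of type
$(n-1,0)$.

If $c\geq 0$, then $D$ is nef, and a multiple of $D$ is the pull-back of an
ample divisor by a contraction $\phi\colon X\to V$. If $c=0$, then $V$ is a
curve and $\phi$ is of type $(n,1)$. If $c>0$, then $D^n>0$ and $\phi$ is
birational. We are done if $\phi$ has a fiber of dimension $n-1$. So suppose
that $c>0$ and that all fibers have dimension at most $n-2$.

Kawamata--Viehweg vanishing gives
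$H^1(\sO_X(-jD))=H^2(\sO_X(-(j+1)D))=0$ for $j\geq 0$, since $X$ is Fano and
$n\geq 3$. Hence
\begin{equation}\label{van}
H^1(D,\sO_D(-jD))=0\qquad(j\geq 0).
\end{equation}
Choose a divisor $M\not\equiv 0$ orthogonal to $\NC(D,X)$. As
$H^1(D,\sO_D)=0$, we may replace $M$ by a multiple and assume
$\sO_D(M)\simeq\sO_D$. We have $R^{n-1}\phi_*\sO_X(K_X-M)=0$ by the assumption
on the fibers. Serre duality, the Leray spectral sequence and Serre vanishing
then give
\[
H^1(X,\sO_X(M-jD))\simeq H^{n-1}(X,\sO_X(K_X-M+jD))^*=0
\]
for all sufficiently large and divisible $j$. By \eqref{van} and descending
induction on $j$, we get $H^1(X,\sO_X(M-D))=0$. Thus the section $1$ of
$\sO_D(M)$ lifts to $X$, and $|M|\neq\emptyset$. The same argument applies to
$-M$. Hence $M\sim 0$, a contradiction.
\end{proof}

Let $R$ be a ray as in Proposition \ref{step1}, and let $R'$ be the other ray.
If $R$ is of type $(n-1,0)$, put $E:=\Exc(R)$. If $R$ is of type $(n,1)$, let
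$E$ be \emph{any} fiber of $\cont_R\colon X\to\pr^1$. Such a fiber is a prime
divisor. Indeed, each of its components has degree zero on $R$, so by (F1) it
is linearly equivalent to a positive multiple of the whole fiber.

In both cases the curves of $E$ have class in $R$ and $(E\cdot R)\leq 0$.
Consequently $(E\cdot R')>0$, and $\cont_{R'}$ is finite on $E$. A fiber of
$\cont_{R'}$ of dimension at least two would meet $E$ in a set of positive
dimension, so (F2) applies (as in \cite[Lemma 2.1]{fujita}). The target is a
rationally connected manifold of Picard number one, hence a Fano manifold; let
$r$ be its index. Note that $(H\cdot R)>0$. We treat the two cases of (F2) in
turn.

\begin{proposition}\label{step2}
If $\sigma:=\cont_{R'}\colon X\to Y$ is birational, then $X$ is as in
{\rm(c)}.
\end{proposition}

\begin{proof}
Let $W\subset Y$ be the center, $F$ the exceptional divisor, and $f$ a fiber of
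$F\to W$. Since $F|_E$ is a nonzero effective divisor, $(F\cdot R)>0$.

\begin{claim}\label{one}
$(E\cdot f)=1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{one}]
Lemma \ref{multi} applies to $G:=E|_F$. So $G_{\red}$ is \'etale over $W$, and
its components are smooth and disjoint. Applying Lemma \ref{tangent} to each
component, we see that $G$ is reduced. If $R$ is of type $(n-1,0)$, then $G$ is
a section by Lemma \ref{multi}. If $R$ is of type $(n,1)$, we have shown that
$f$ meets every fiber of $\cont_R$ transversally. Then $f\to\pr^1$ is \'etale,
hence an isomorphism.
\end{proof}

Put $A:=\sigma(E)\in|\sO_Y(a)|$, where $a\geq 1$. By Claim \ref{one},
$E=\sigma^*A-F$. Since $E$ contains no fiber of $F\to W$, the differential of a
local equation of $A$ vanishes at no point of $W$. So $A$ is smooth along $W$,
the divisor $W\subset A$ is Cartier, and $\sigma$ identifies $(E,F|_E)$ with
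$(A,W)$.

Choose coprime positive integers $b$, $v$ such that $bH-vF$ has degree zero on
$R$. By (F1) its restriction to $E$ is trivial, that is,
\[
\sO_A(b)\simeq\sO_A(vW).
\]
Suppose that a prime $p$ divides $v$. Then $H|_A$ vanishes in
$H^2(A,\Z/p\Z)$. By (F3), $H$ vanishes in $H^2(Y,\Z/p\Z)$. This is impossible
because $H$ generates $H^2(Y,\Z)$. Hence $v=1$.

Since $H^1(Y,\sO_Y(b-a))=0$, the section of $\sO_A(b)$ defining $W$ extends to
$Y$. Thus $W$ is the complete intersection of $A$ and a member of
$|\sO_Y(b)|$. On the ray $R$, the divisors $E\sim aH-F$ and $-K_X\sim rH-F$
agree with $(a-b)H$ and $(r-b)H$. Therefore $a\leq b<r$, and we put $s:=b-a$.
\end{proof}

\begin{proposition}\label{step3}
If $\pi:=\cont_{R'}\colon X\to Z$ is a conic bundle, then $X$ is as in
{\rm(a)} or {\rm(b)}.
\end{proposition}

\begin{proof}
If $\pi$ is smooth, then $X\simeq P_s$ by Proposition \ref{p1}. Moreover $s<r$,
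since $-K_X|_E\sim(r-s)H$ is ample.

Suppose that $\pi$ has a singular fiber, and let $\ell$ be a line in it. Then
$(-K_X\cdot\ell)=1$, so every fiber is numerically equivalent to $2\ell$. Thus
all divisors have even degree on the fibers, and \emph{$\pi$ has no rational
section}. The finite morphism $E\to Z$ has degree $2k$, where
$k:=(E\cdot\ell)\geq 1$.

The sheaf $\sE:=\pi_*\sO_X(-K_{X/Z})$ is locally free of rank three, and $X$ is
a divisor in $\pr_Z(\sE)$. The tautological class $\xi$ restricts to
$-K_{X/Z}$. Define $\alpha,\beta\in\Q$ and $\gamma\in\frac12\Z$ by
\[
E\equiv k(\xi-\alpha H)|_X,\qquad((\xi-\beta H)\cdot R)=0,\qquad
X\sim 2\xi-2\gamma H.
\]
The class $L:=(\xi-\beta H)|_X$ is nef, and $L|_E\equiv 0$. We have
$\alpha\geq\beta$ because $(E\cdot R)\leq 0$. Write $c_i:=c_i(\sE)$.

\begin{claim}\label{chern}
We have $\beta>\gamma$, and on $Z$
\[
c_1=(\alpha+\beta+\gamma)H,\qquad
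(c_1^2-2c_2)\cdot H^{n-3}=(\alpha^2+\beta^2+\gamma^2)H^{n-1}.
\]
\end{claim}

\begin{proof}[Proof of Claim \ref{chern}]
Let $e_1,e_2,e_3$ be the elementary symmetric functions of
$\alpha,\beta,\gamma$. The relation $\xi^3-c_1\xi^2+c_2\xi-c_3=0$ on
$\pr_Z(\sE)$ gives
\begin{multline*}
(\xi-\alpha H)(\xi-\beta H)(\xi-\gamma H)\\
=(c_1-e_1H)\xi^2-(c_2-e_2H^2)\xi+(c_3-e_3H^3).
\end{multline*}
The left side is the class of $\frac1{2k}L|_E$, so its product with any $n-2$
divisors is zero. Multiplying by $H^{n-2}$ gives $c_1=e_1H$. Multiplying then
by $\xi H^{n-3}$ gives $c_2\cdot H^{n-3}=e_2H^{n-1}$. The two formulas follow.

Adjunction for $X\subset\pr_Z(\sE)$ gives $c_1=2\gamma H$, so
$\gamma=\alpha+\beta$. The Jacobian of $E\to Z$ is a section of
$\sO_E(K_{X/Z}+E)$ which vanishes exactly where $E\to Z$ is not \'etale. This
morphism is generically \'etale. It is not \'etale, since $2k\geq 2$ and $Z$ is
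simply connected. Hence
\begin{equation}\label{ram}
(K_{X/Z}+E)|_E\equiv\kappa H|_E\quad\text{with }\kappa>0.
\end{equation}
Since $\xi|_E\equiv\beta H|_E$, we have
$\kappa=-\beta+k(\beta-\alpha)\leq-\alpha$. Thus $\alpha<0$, and
$\gamma<\beta$.
\end{proof}

Let $q\in H^0(Z,\Sym^2\sE\otimes\sO_Z(-2\gamma))$ be the equation of $X$. A
homomorphism $\lambda\colon\sE\to\sO_Z(j)$ sends $q$ to a section $\lambda(q)$
of $\sO_Z(2j-2\gamma)$.

\begin{claim}\label{bounds}
Every rank one subsheaf of $\sE$ has degree at most $\alpha$. Every nonzero
$\lambda\colon\sE\to\sO_Z(j)$ satisfies $\lambda(q)\neq 0$, and hence
$j\geq\gamma$.
\end{claim}

\begin{proof}[Proof of Claim \ref{bounds}]
A rank one subsheaf of degree $j$ has double dual $\sO_Z(j)\subset\sE$. So the
class $(\xi-jH)|_X\equiv\frac1kE+(\alpha-j)H$ is effective. Intersecting with
the product of nef classes $L\cdot H^{n-2}$, we get
$(\alpha-j)(L\cdot H^{n-1})\geq 0$. As $L$ has degree two on the fibers,
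$j\leq\alpha$.

A nonzero $\lambda$ defines a rational section of $\pr_Z(\sE)\to Z$. If
$\lambda(q)=0$, this section lies in $X$, which we have excluded.
\end{proof}

\begin{claim}\label{quot}
$\gamma$ is an integer, and there is a nonzero
$\lambda\colon\sE\to\sO_Z(\gamma)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{quot}]
Let $\mu_1\geq\mu_2\geq\mu_3$ be the slopes of the Harder--Narasimhan factors
of $\sE$, each repeated according to its rank. By (F4), a factor of rank $e$
and slope $\mu$ satisfies $(c_1^2-2c_2)\cdot H^{n-3}\leq e\mu^2H^{n-1}$. The
class $c_1^2-2c_2$ is additive in exact sequences, so Claim \ref{chern} gives
\[
\alpha+\beta+\gamma=\sum\mu_i,\qquad
\alpha^2+\beta^2+\gamma^2\leq\sum\mu_i^2.
\]
Using the equality, we rewrite the inequality as
\begin{multline*}
(\alpha-\mu_1)^2+(\beta-\mu_2)^2+(\gamma-\mu_3)^2\\
+2(\mu_1-\mu_2)(\alpha-\mu_1)+2(\mu_2-\mu_3)(\mu_3-\gamma)\leq 0.
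\end{multline*}
If $\mu_1>\mu_2$, then $\sE$ has a rank one subsheaf of degree $\mu_1$. If
$\mu_2>\mu_3$, then $\sE$ has a torsion free rank one quotient of degree
$\mu_3$. So all five terms are nonnegative by Claim \ref{bounds}, and
$(\mu_1,\mu_2,\mu_3)=(\alpha,\beta,\gamma)$. Since $\beta>\gamma$, the last
factor has rank one and degree $\gamma$. Its double dual is $\sO_Z(\gamma)$.
\end{proof}

For this $\lambda$, the section $\lambda(q)\in H^0(Z,\sO_Z)$ is a nonzero
constant. Therefore $\lambda$ is surjective at every point, and it defines a
section of $\pr_Z(\sE)$ disjoint from $X$. Projection from this section is a
finite flat morphism of degree two
\[
\tau\colon X\to P:=\pr_Z(\ker\lambda).
\]
As $\rho_X=\rho_P=2$, we can write $E\equiv\tau^*G$ for a $\Q$-divisor $G$, and
then $\tau_*E\equiv 2G$. So $E_0:=\tau(E)$ is numerically a positive multiple
of $G$, and Proposition \ref{p1} applies to it. We obtain $P\simeq P_s$, with
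$E_0$ a section and $\eta|_{E_0}\sim 0$. Since $E\to Z$ has degree $2k$, it
follows that $k=1$ and $E=\tau^*E_0$.

The branch divisor of $\tau$ is smooth because $X$ is smooth. It belongs to
$|2M|$ for a divisor $M$ with $K_X\sim\tau^*(K_P+M)$. Comparing degrees on the
fibers, we find $M\sim\eta+tH$ for some $t\in\Z$. Then
\[
(K_{X/Z}+E)|_E\sim tH|_E,\qquad -K_X|_E\sim(r-s-t)H|_E.
\]
Hence $t\geq 1$ by \eqref{ram}, and $s+t<r$. Thus $X$ is as in (b).
\end{proof}

Propositions \ref{step1}, \ref{step2} and \ref{step3} prove
(2)$\Rightarrow$(3), and Theorem \ref{mainthm} follows.

\begin{proof}[Proof of Corollary \ref{count}]
Let $N\in\{3,4,5\}$. The $N$-dimensional Fano manifolds of Picard number one
and index $N+1$, $N$, $N-1$ form $1$, $1$, $5$ families respectively. Those of
index $N-2$ form $10$ families if $N=3$, and $9$ if $N=4,5$ (see
\cite{IP,mukai,mella}).

Fix $Z$ or $Y$ of index $r$. With $s>0$, the number of choices of the integers
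in (a), (b), (c), (d) is $r-1$, $\binom{r-1}2$, $\binom{r-1}2$, $r(r-1)$
respectively. With $s=0$, the number in (a), (b), (c) is $1$, $r-1$, $r-1$.
Only the indices listed above contribute, and summing gives the following
table.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}\hline
type & (a) & (b) & (c) & (d) & total\\ \hline
$(3,0)$, $n=4$ & $10$ & $4$ & $14$ & $28$ & $56$\\ \hline
$(4,1)$, $n=4$ & $17$ & $10$ & $26$ & $0$ & $53$\\ \hline
$(4,0)$, $n=5$ & $26$ & $14$ & $40$ & $80$ & $160$\\ \hline
\end{tabular}
\end{center}

On a general member of each family of $Z$ or $Y$, the systems $|\sO(j)|$ with
$j\geq 1$ are free. The only exception is $|\sO(1)|$ on the del Pezzo manifold
of degree one, whose base scheme is a reduced point. So every choice is
realized, by Bertini's theorem.

Finally, $X$ determines its family. For $\rho_X=2$, the case and $Z$ or $Y$ are
read off from $\cont_{R'}$, and the integers from $E|_E$ and $K_X|_E$. In (d)
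we use the description of $\NE(X)$ in \cite[Claim 2.6]{fujita}. Contracting the
two rays of type $(n-1,n-2)$ gives the conic bundle $X\to Z$, whose
discriminant has degree $d$. Since $d\leq 2s$, the integer $s$ is the largest
one such that the exceptional divisor of a ray of type $(n-1,0)$ has normal
bundle $\sO_Z(-s)$.
\end{proof}

\begin{remark}
Claim \ref{one} fails, even on Fano manifolds, if the contraction of $E$ to a
point is not extremal. Let $V:=\pr_{\pr^3}(\sO\oplus\sO(1)\oplus\sO(4))$, with
tautological class $\eta$. Let $y\in H^0(\eta-H)$ and $z\in H^0(\eta-4H)$
correspond to the last two summands. A general $c\in H^0(3\eta)$ vanishes
nowhere on $\{y=z=0\}$, so the double cover
\[
X=\{w^2=y^4+zc\}\to V
\]
is smooth. It is a Fano fivefold, since $-K_X\sim\eta+H$.

The divisor $\{z=0\}$ splits as $E+F$, according to $w=\pm y^2$. Both
components are $\pr^1$-bundles over $\pr^3$, and each cuts the divisor
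$\{y^2=0\}$ on the other. Hence both have normal bundle $-\eta-2H$. The nef
divisor $E+\eta+2H$ defines a birational morphism which contracts exactly $E$,
to a point. The nef divisor $F+\eta+3H$ vanishes exactly on the fibers $f$ of
$F\to\pr^3$, so it defines a smooth blowing up by (F2). But $(E\cdot f)=2$. In
this example $\dim\NC(E,X)=2$.
\end{remark}

\end{document}
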